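# Line Shape and Hysteresis Threshold of Kink–Phonon Resonances on Damped Driven sine-Gordon Rings

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kinks circulating on a ring of Josephson junctions resonate with the phonons they emit, and the resonances produce steps in the current–voltage curve. We derive the position, strength and shape of these steps from the full lattice equations, with error estimates. We treat fixed rings at strong coupling and rings of many junctions carrying fully nonlinear kinks. In both limits the line is a Lorentzian whose width is the external damping, and we find a sharp critical damping $\Gamma_c$. Above $\Gamma_c$ the step is monotone, and below it three travelling waves coexist, the middle one unstable. For fixed rings and damping comparable to $\Gamma_c$ we prove that the outer two are stable, so a single isolated line produces hysteresis.

## I. INTRODUCTION

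Our aim is to determine how strong a kink–phonon resonance is and when it causes hysteresis. A ring of $N$ junctions with $M$ kinks, $0<M<N$, obeys

$$\ddot\phi_n+\Gamma\dot\phi_n+\sin\phi_n-\Lambda^2(\phi_{n+1}-2\phi_n+\phi_{n-1})=I,\qquad \phi_{n+N}=\phi_n+2\pi M. \tag{1.1}$$

The voltage $V$ is the time average of $\dot\phi_n$, and we write $q=2\pi M/N$.

Peyrard and Kruskal [1] studied the radiation of a lattice kink. Ustinov et al. [2] and Watanabe et al. [3] located the resulting steps on rings near $(mV)^2=1+4\Lambda^2\sin^2(mq/2)$, with $m$ an integer. Zheng et al. [4] replaced the 1 by a mean field. Strunz and Elmer [5] calculated the line $m=1$ perturbatively and the higher lines numerically, and identified negative slope and parametric resonance as the two sources of instability. Willis [6] argued that each line is Lorentzian and attributed hysteresis to the overlap of neighbouring lines, without calculating their strengths or widths.

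Less has been proved. Stability is known for overdamped rings [7] and at large drive [8]. Katriel [9] showed that a travelling wave exists at every voltage. He asked whether multiplicity and bistability occur at strong coupling or weak damping, and when a locally stable wave exists. To our knowledge there is no earlier proof of bistability at these resonances, and no formula for its threshold at general order $m$.

In Sec. II we find the position and strength of the $m$th line in small and large rings, and prove that the strength is nonzero. In Sec. III we derive the line shape, the threshold and the stability of the branches. Section IV compares the results with earlier work.

Several tools are borrowed. The travelling-wave and Floquet formulations follow [5]. The recursion (2.3) is of the kind known for the semistandard map [10]. Integral equations in wavenumber for exponentially small radiation were used formally by Akylas and Yang [11], and related constants for $\phi^4$ lattices were computed numerically in [12]. We also use Lyapunov–Schmidt reduction, the Leray–Schauder index, and Krein's signature argument with exponential weights.

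## II. POSITION AND STRENGTH OF THE RESONANCES IN SMALL AND LARGE RINGS

We seek waves $\phi_n=\pi+\Phi(qn+Vt)$, where $\Phi(\theta)=\theta+u(\theta)$ and $u$ is $2\pi$-periodic with zero mean. Fourier coefficients are written $u_j$ or $[u]_j$, and means $\langle u\rangle$. Put

$$b=\Lambda q,\quad \varepsilon=b^{-2},\quad v=V/b,\quad \gamma=\Gamma/b,\quad \Omega_j=\tfrac2q\left|\sin\tfrac{qj}2\right|,\quad c=\Omega_m/m .$$

The nonzero modes of (1.1) are

$$D_ju_j=\varepsilon[\sin\Phi]_j,\qquad D_j=\Omega_j^2-v^2j^2+i\gamma vj. \tag{2.1}$$

The zero mode determines $I$. Multiplying the equation by $\Phi'$ and averaging gives

$$I=\Gamma V\langle\Phi'^2\rangle. \tag{2.2}$$

All statements below hold sufficiently far along one of two limits, and the constants $C$ are uniform along that limit.

**Limit S (small rings).** Here $N,M,m$ are fixed and $\Lambda\to\infty$. With $N'=N/\gcd(N,M)$, we assume that either $m<N'$ or $m$ is an odd prime not dividing $N'$. Put $d_j=\Omega_j^2-c^2j^2$ and

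$$B_1=1,\qquad (j-1)B_j=\sum_{l=1}^{j-1}\frac{l\,B_lB_{j-l}}{d_l}\quad(2\le j\le m). \tag{2.3}$$

Set $\Phi^0=\theta$, $\sigma=\ln(1/\varepsilon)$ and $\mu=1$.

**Limit L (large rings).** Here $q\to0$, $\varepsilon$ tends to a positive finite limit, and $mq\to k\in(0,3\pi/2]$. This range includes the whole first Brillouin zone except $k=0$.

Put $\kappa^2=(1-c^2)/\varepsilon$. The continuum kink train solves $-\kappa^2\Phi''=\sin\Phi$ and equals $\Phi^0=2\,\mathrm{am}(K\theta/\pi)$, with elliptic modulus $k_e$ fixed by $k_eK=\pi/\kappa$. With $\sigma=\pi K'/K$, its classical Fourier coefficients for $j\neq0$ are

$$[\Phi^{0\prime}]_j=\frac1{\cosh j\sigma},\qquad i[\sin\Phi^0]_j=\frac{\kappa^2j}{\cosh j\sigma},\qquad[\cos\Phi^0]_j=\frac{\kappa^2j}{\sinh j\sigma}. \tag{2.4}$$

Set $\mu=\frac{d}{dc}\big[c\sum_{j\in\mathbb Z}\mathrm{sech}^2j\sigma\big]$ at fixed $\varepsilon$. Since $\sigma$ decreases with $c$, we have $\mu>1$. Let $Y=1+O(t^2)$ solve

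$$t^2Y(t)=2\int_0^t(t-s)g(s)Y(s)Y(t-s)\,ds,\qquad g(s)=\frac{1-\mathrm{sinc}^2(k/2)}{\mathrm{sinc}^2(ks/2)-\mathrm{sinc}^2(k/2)} \tag{2.5}$$

on $[0,1]$, where $\mathrm{sinc}\,x=\sin x/x$.

**Result A.** *When the other modes are eliminated as in (2.11), mode $m$ resonates at a voltage $V_*$ with*

$$(mV_*)^2=4\Lambda^2\sin^2(mq/2)-\langle\cos\Phi^0\rangle+o(1). \tag{2.6}$$

*At this voltage and zero damping its source term has modulus $f(1+o(1))$, where*

$$f=(\varepsilon/2)^m|B_m|\ \ \text{in S},\qquad f=2(1-c^2)\,Y(1)\,m\,e^{-\sigma m}\ \ \text{in L}. \tag{2.7}$$

*Moreover $B_m\ne0$ and $1<Y(1)<\infty$.*

The rest of this section proves these statements.

**Absence of accidental resonances.** Let $X,X',\alpha$ be rational multiples of $\pi$ with $\sin\alpha\neq0$. Suppose that $s>0$ is rational and

$$X-X'=s\alpha,\qquad|\sin X|+|\sin X'|=s|\sin\alpha|. \tag{2.8}$$

We claim that $s=1$ if $\sin X\sin X'=0$, and $s\ge2$ otherwise.

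Twice each sine is an algebraic integer with all conjugates in $[-2,2]$. If $s$ has reduced denominator $d$, then $2|\sin\alpha|/d$ is a nonzero algebraic integer. Its norm has modulus at least 1, so either $d=1$, or $d=2$ and $|\sin\alpha|=1$.

In the second case $s$ is $1/2$ or $3/2$, and $X-X'$ is an odd multiple of $\pi/4$. The value $1/2$ contradicts $|\sin(X-X')|\le|\sin X|+|\sin X'|$. For $s=3/2$, all conjugates of $2|\sin X|-1$ lie in $[0,1]$, so this number is 0 or 1. Then $X$ and $X'$ are multiples of $\pi/6$, again a contradiction.

Thus $s$ is an integer. If neither sine vanishes, the inequality just used is strict, which excludes $s=1$. If one vanishes, then $|\sin s\alpha|=s|\sin\alpha|$, which forces $s=1$. This proves the claim. In particular, in S the only rational solutions of $\Omega_j=c|j|$ are $j=0,\pm m$.

**The constant $B_m$.** Let $s_j=2-e^{iqj}-e^{-iqj}$, so that $q^2d_j=s_j-j^2s_m/m^2$. Rescaling all $d_j$ by a common factor does not affect whether $B_m$ vanishes.

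If $m<N'$, apply the field automorphism sending $e^{iq}$ to $e^{2\pi i/N'}$. Since sinc decreases on $(0,\pi)$, every $q^2d_j$ with $j<m$ becomes positive. Hence $B_m\neq0$ by (2.3).

If $m$ is an odd prime not dividing $N'$, work in $\mathbb Z[e^{iq}]$ with the integers prime to $m$ inverted. There $s_m$ is a unit, because it divides $N'^2$. Rescale $d_j$ to $j^2-m^2s_j/s_m$, which for $j<m$ is a unit congruent to $j^2$ modulo $m^2$. For $d_j=j^2$ the solution of (2.3) is $B_j=j2^{1-j}$. The rescaled $B_m$ is therefore congruent to $m2^{1-m}$ modulo $m^2$, and is nonzero.

**The function $Y$.** With $y=Y-1$, Eq. (2.5) reads

$$y(t)=\frac2t\int_0^ty\,ds+\frac2{t^2}\int_0^t(t-s)\big[(g(s)-1)Y(s)Y(t-s)+y(s)y(t-s)\big]ds .$$

Here $g\ge1$, $g=1+O(s^2)$ near zero, and $(1-s)g(s)$ is bounded. In the norm $\sup|y|/t^2$ the first operator has norm $2/3$. On a short interval the right side is thus a contraction of a large ball, and it preserves $y\geq0$.

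Once $y$ is known on $[0,t_1]$, the equation on $[t_1,2t_1]$ is a linear Volterra equation with bounded nonnegative kernel and positive source. Finitely many doublings give a unique continuous solution on $[0,1]$, with $Y(1)>1$.

**Elimination of the nonresonant modes.** Put

$$\rho=0.9\,\sigma,\qquad\delta=e^{-\sigma m},\qquad\eta=\varepsilon e^\rho/m,\qquad u^0=\Phi^0-\theta .$$

In both limits $\eta\to0$, $f\asymp m\delta$, and $m^p\delta\to0$ for every $p$. We use the algebra norms $\|u\|_\tau=\sum|u_j|e^{\tau j}$ with $\tau=0,\pm\rho$. We also use $\|u\|_*=\max_\pm\|u\|_{\pm\rho}$, which dominates all three.

For a small fixed $r$ and complex $v,\gamma$ with $m|v-c|\le r$ and $|\gamma|\le r$,

$$|D_j|\ge C^{-1}j^2\min\big(1,\,\big||j|-m\big|/m\big)\ge|j|/(2C)\qquad(j\ne0,\pm m). \tag{2.9}$$

At $v=c$, $\gamma=0$ this follows in S from (2.8) and $d_j/j^2\to-c^2$. In L it follows because sinc has negative derivative on $(0,\pi]$, while $|\mathrm{sinc}\,x|\le1/4$ for $x\ge\pi$ and $\lim c>0.3$. The allowed changes of $v,\gamma$ alter $D_j$ by a relative amount $O(r)$.

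Let $G$ multiply mode $j$ by $1/D_j$ for $j\ne0,\pm m$, and by zero otherwise. Write $u=w+ae^{im\theta}+a^*e^{-im\theta}$, with $a,a^*$ independent for now. The nonresonant equations are

$$w=\varepsilon G\sin\Phi. \tag{2.10}$$

Suppose that the two resonant terms have size at most $r$ in one of the four norms. We claim that (2.10) has a unique solution in a ball of fixed radius about $u^0$, analytic in $(a,a^*,v,\gamma)$. By (2.9) it then satisfies $\|w'\|+\|\varepsilon\sin\Phi\|\le Cm\eta$.

In S the right side of (2.10) has size and Lipschitz constant $O(\varepsilon e^\rho)$, which proves the claim.

In L let $G^0_j=1/((1-c^2)j^2)$ for $j\ne0$, and $G^0_0=0$. Then $G_j-G_j^0$ is $O(m^{-2}+|v-c|+|\gamma|)$ for $|j|\le m/2$, and $O(1/m)$ otherwise. On mean-zero functions, $\mathcal L=1-\varepsilon G^0\cos\Phi^0$ is the identity minus a compact operator.

A null vector $\psi$ of $\mathcal L$ solves $\kappa^2\psi''+\psi\cos\Phi^0=\text{const}$ on a horizontal line, and so continues analytically to the real axis. Pairing with the positive homogeneous solution $\Phi^{0\prime}$ shows that the constant is zero. The Wronskian and periodicity then give $\psi\propto\Phi^{0\prime}$, and zero mean gives $\psi=0$.

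Hence $\mathcal L$ is invertible, uniformly because $\kappa$ converges. For small $r$ the map $w\mapsto w-\mathcal L^{-1}(w-\varepsilon G\sin\Phi)$ contracts a small ball about $u^0$, proving the claim. At $a=a^*=0$ it also gives $\|w-u^0\|_*\le C\|(G-G^0)\sin\Phi^0\|_*$.

For real parameters and $a^*=\bar a$, the solution is real by uniqueness. The problem has become

$$D_ma=R:=\varepsilon[\sin\Phi]_m,\qquad I=\Gamma V\big(1+Q+2m^2|a|^2\big),\qquad Q:=\langle w'^2\rangle. \tag{2.11}$$

Let $R_{ln}$ and $Q_{ln}$ be the Taylor coefficients of $a^la^{*n}$. Near $a=a^*=0$ the solutions in the four norms coincide. In the norm $\|\cdot\|_\tau$ the allowed radii are $re^{-\tau m}$ for $a$ and $re^{\tau m}$ for $a^*$, and $|R|\le Cm\eta e^{-\tau m}$. Cauchy's inequality with $\tau=\pm\rho$ gives

$$|R_{ln}|\le Cm\eta\,r^{-l-n}\delta^{0.9|1-l+n|},\qquad|Q_{ln}|\le C(m\eta)^2r^{-l-n}\delta^{0.9|l-n|}. \tag{2.12}$$

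After decreasing $r$, a $v$-derivative costs a further factor $Cm$ and a $\gamma$-derivative a factor $C$. For real $v$ and $\gamma=0$, the symmetry $\Phi(\theta)\to-\Phi(-\theta)$ makes $R_{ln}$ real when $l+n$ is odd.

**The line centre.** Define $v_*=V_*/b$ by $D_m=R_{10}$ at $\gamma=0$. By (2.12) there is a unique real root, and $v_*=c+O(\eta/m)$. Now

$$R_{10}=\varepsilon\big(\langle\cos\Phi\rangle+O(\|\partial_aw\|_0)\big),\qquad \|\partial_aw\|_0\le C\varepsilon\|G(e^{im\theta}\cos\Phi)\|_0=O(\varepsilon/m).$$

This proves (2.6). It remains to evaluate the source $R_*=R_{00}(v_*,0)$. For the rest of this section $v=v_*$ and $\gamma=a=a^*=0$.

**The source in S.** The contraction for (2.10) also works with $\rho$ replaced by $\tau$, where $\varepsilon e^\tau$ is a small constant. In $\|\cdot\|_\tau$ both $\varepsilon e^{-i\Phi}$ and the negative modes of $w$ are then $O(\varepsilon^2)$. With $z=\varepsilon e^{i\theta}/2$ and $iw_j=(\varepsilon/2)^jt_j$, we have in this norm

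$$i\varepsilon\sin\Phi=z\exp\Big(\sum_{j>0}t_jz^j\Big)+O(\varepsilon^2).$$

If $t_j=B_j/d_j$, the coefficients of the first term obey (2.3), as differentiation in $z$ shows. Induction on $j$ gives $t_j\to B_j/d_j$ for $j<m$. Hence $iR_*=(\varepsilon/2)^m(B_m+o(1))$.

**The source in L.** Let $p_j=[\Phi']_j$ and $W_j=(i[\sin\Phi]_j,[\cos\Phi]_j)$, and let a tilde exchange the two components. Differentiating $\sin\Phi$ and $\cos\Phi$ gives

$$jW_j=\sum_{l\in\mathbb Z}p_l\tilde W_{j-l}. \tag{2.13}$$

For $j\ge1$ define the vector $x_j$ by $W_j=2\kappa^2je^{-\sigma j}x_j$. Then (2.10) says

$$p_j=2e^{-\sigma j}g_jx_j^{(1)},\qquad g_j=(1-c^2)j^2G_j .$$

We must show that $x_m\to Y(1)\mathbf 1$, where $\mathbf 1=(1,1)$. Vectors are measured in the maximum norm.

The continuum quantities, marked by a superscript 0, obey the same equations with $g_j=1$. By (2.4), $x^0_j=\mathbf 1+O(e^{-2\sigma j})$. Since $v_*-c=O(m^{-2})$, we have $\|w-u^0\|_*=O(m^{-2})$. Therefore

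$$|p_s|+|W_s|\le Ce^{-\rho|s|},\qquad|p_s-p^0_s|+|W_s-W_s^0|\le Cm^{-2}(1+|s|)e^{-\rho|s|}. \tag{2.14}$$

Also $g_l-1=O((l/m)^2)$ for $l\le m/2$. Together with (2.9), this gives

$$|g_l|\le Cl,\qquad|g_l-1|\le Cl(l/m)^2,\qquad(n-l)|g_l-1|\le Cn(n/m)^2, \tag{2.15}$$

the first two for all $l\ge1$ and the last for $l<n\le m$.

Put $e_l=|x_l-x_l^0|$, $\vartheta_l=(l/m)^{3/2}$ and $K_0=1+\sup(Y(t)-1)/t^{3/2}$. We argue by induction on $n\le m$, assuming that $e_l\le K_0\vartheta_l$ for $l<n$.

First we control the higher modes. By (2.14),

$$H=\sup_{l\ge n}e_l\,e^{-\sigma(l-n)/5}$$

is finite. Subtract the continuum version of (2.13) at an index $j\ge n$. The terms with both indices below $n$ contribute at most $C\vartheta_n(1+j-n)$ to $e_j$. This uses (2.15) and $j-l\le(n-l)(1+j-n)$.

In every other term let $J\ge n$ be the larger index and $s=j-J$ the other one. By (2.14) and (2.15), the difference of the two products is at most

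$$CJe^{-\sigma J}\big(e_J+(J/m)^2\big)(1+|s|)e^{-\rho|s|}.$$

We multiply by $e^{\sigma j}/j^2$, use $J\le j(1+|s|)$, and sum over $s$. The series $\sum(1+|s|)^2e^{0.8\sigma s-0.9\sigma|s|}$ converges, so these terms contribute at most $(C/j)(H+\vartheta_n)e^{\sigma(j-n)/5}$.

Thus $H\le C\vartheta_n+CH/n$, and $H\le C\vartheta_n$ once $n$ exceeds a fixed number. At $j=n$, the terms outside $1\le l\le n-1$ therefore contribute only $O(\vartheta_n/n)$.

Put $\zeta_l=\mathbf 1+x_l-x_l^0$. Since $x_l^0-\mathbf 1$ is summable, replacing $(x,x^0)$ by $(\zeta,\mathbf 1)$ in the remaining difference costs another $O(\vartheta_n/n)$. We obtain

$$\zeta_n-\mathbf 1=\frac2{n^2}\sum_{l=1}^{n-1}(n-l)\big(g_l\zeta_l^{(1)}\tilde\zeta_{n-l}-\mathbf 1\big)+O(\vartheta_n/n). \tag{2.16}$$

This is a Riemann sum for (2.5). The sequence $Y(l/m)\mathbf 1$ satisfies it with a residual $O((n/m)^2)$. For $n/m$ bounded below the residual tends to zero uniformly, because the integrand is bounded by (2.15) and $g_l-g(l/m)\to0$ uniformly away from $l/m=1$. The residual is therefore $o(1)\vartheta_n$, uniformly in $n$.

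Let $E_l=|\zeta_l-Y(l/m)\mathbf 1|$ and fix $\chi>0$. For a large fixed $n_0$, all $n\ge n_0$ and large $m$, subtraction gives

$$E_n\le\Big(\frac2n+\frac{C_1}m\Big)\sum_{l<n}E_l+\chi\vartheta_n ,$$

with $C_1$ independent of $\chi$. For $n<n_0$, Eq. (2.14) gives $E_n=O(m^{-2})\le\chi\vartheta_n$.

The bound $E_n\le10\chi\vartheta_ne^{10C_1n/m}$ now propagates, since the three terms on the right contribute at most $8/10$, $1/10$ and $1/10$ of it. For small $\chi$ it implies $e_n\le K_0\vartheta_n$, which closes the induction. As $\chi$ is arbitrary, $x_m\to Y(1)\mathbf 1$. Result A follows, since $\varepsilon\kappa^2=1-c^2$.

## III. ANALYSIS OF THE CURRENT–VOLTAGE STEPS

Define the detuning and the critical damping by

$$\Delta=2m(V-V_*),\qquad\boxed{\ \Gamma_c=\Lambda q\left(\frac{3\sqrt3\,m f^2}{2c\mu}\right)^{1/3}.} \tag{3.1}$$

**Result B.** *Fix $h\in(0,1)$. In either limit suppose that $0<\Gamma=o(b)$, $m|v-c|\le r$ and $\Gamma^2+\Delta^2\ge h^2\Gamma_c^2$. There is a smooth branch of travelling waves on which, uniformly,*

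$$I=I_0(V)+\frac{4\mu\Gamma}{3\sqrt3\,m}\left[\frac{\Gamma_c^3}{\Gamma^2+\Delta^2}+o(\Gamma_c)\right],\qquad I_0'(V)=\mu\Gamma(1+o(1)), \tag{3.2}$$

$$\frac{dI}{dV}=\mu\Gamma\left[1-\frac{16}{3\sqrt3}\,\frac{\Gamma_c^3\,\Delta}{(\Gamma^2+\Delta^2)^2}+o(1)\right]. \tag{3.3}$$

*If $\Gamma\ge(1+h)\Gamma_c$, then $I$ increases strictly with $V$, and no other wave with these voltages lies in a fixed $\|\cdot\|_0$ neighbourhood of $u^0$. If $\Gamma\le(1-h)\Gamma_c$, then for an interval of currents there are three waves, with positive, negative and positive slope.*

**The resonant amplitude.** Put $\gamma_c=\Gamma_c/b$, $y=(\Gamma^2+\Delta^2)^{1/2}/b$ and $a_0=\delta^{1/3}/m$. Then $\gamma_c\asymp m^3a_0^2$ and $\delta^{0.9}=o(a_0)$. Write (2.11) as

$$Za=R_{00}+\mathcal N(a),\qquad Z=D_m-R_{10}. \tag{3.4}$$

By (2.12) and the definition of $v_*$,

$$Z=i\gamma vm-m^2(v^2-v_*^2)+O(m\eta y),\qquad|Z|\asymp my,\qquad\partial_vZ=-2vm^2(1+o(1)),$$

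$$R_{00}=R_*+O(m\eta\delta^{0.9}y),\qquad\partial_vR_{00}=O(m^2\eta\delta^{0.9}),$$

$$|\mathcal N|+|a||\nabla_a\mathcal N|+m^{-1}|\partial_v\mathcal N|\le Cm\eta|a|\big(\delta^{1.8}+|a|^2\big).$$

Since $y\ge h\gamma_c$, we have $|R_{00}/Z|\le Ca_0$. On a disc of radius $O(a_0)$ we also have $|\nabla_a\mathcal N/Z|=o(1)$. So (3.4) has a unique solution in such a disc. Differentiating the equation gives

$$a=\frac{R_*}Z+o(a_0),\qquad\partial_va=-\frac{R_*\,\partial_vZ}{Z^2}+o\Big(\frac{ma_0}{\gamma_c}\Big). \tag{3.5}$$

If $\gamma\ge h\gamma_c$, there is no other solution with $|a|\le r/2$. To see this, take the imaginary part of $D_m|a|^2=\bar aR$. The coefficients $R_{n+1,n}$ are real at $\gamma=0$, so (2.12) gives

$$\gamma vm|a|\le|R_{00}|+Cm\eta(\gamma+\delta^{0.9})|a| .$$

Hence $|a|\le C(a_0+\delta^{0.2}y)$. This makes $\mathcal N=o(|Za|)$, and so $|a|\le Ca_0$.

**The current.** Define $I_0=\Gamma V(1+Q_{00})$. In S, both $Q_{00}$ and $\partial_vQ_{00}$ tend to zero. In L, at $a=0$, we have $\|w-u^0\|_*\to0$ and

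$$\partial_vw=(1-\varepsilon G\cos\Phi)^{-1}(\partial_vG)\,\varepsilon\sin\Phi .$$

The multipliers $\partial_vG_j$ are uniformly bounded by (2.9), and each approaches its continuum value. The coefficients of $\sin\Phi$ and $w$ decay exponentially. By dominated convergence, $Q_{00}$ and $\partial_vQ_{00}$ approach their continuum values. Thus $I_0'=\mu\Gamma(1+o(1))$ in both limits.

By (2.12) and (3.5), $Q-Q_{00}=o(m^2a_0^2)$, and its total $v$-derivative is $o(1)$. Replacing $2vm^2|a|^2$ by $2vm^2|R_*/Z|^2$ causes errors of the same orders.

For bounded $y/\gamma_c$ we have $Z=(mc/b)(i\Gamma-\Delta)(1+o(1))$. Substituting this and $\partial_vZ$ gives (3.2) and (3.3). For large $y/\gamma_c$, the resonant term and its derivative have relative orders $(\gamma_c/y)^2$ and $(\gamma_c/y)^3$, in both the exact and the limiting expressions. The errors are therefore uniform.

**The threshold.** The maximum of $\Delta/(\Gamma^2+\Delta^2)^2$ over $\Delta$ is $3\sqrt3/(16\Gamma^3)$. The leading bracket in (3.3) thus has minimum $1-(\Gamma_c/\Gamma)^3$, which proves monotonicity above threshold.

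Below threshold, consider the limiting curve

$$\Delta+\frac8{3\sqrt3}\frac{\Gamma_c^3}{\Gamma^2+\Delta^2}.$$

It has a local minimum at a positive $\Delta\asymp\Gamma_c$, and levels slightly above that minimum are crossed transversally three times. At the crossings $(\Gamma^2+\Delta^2)/\Gamma_c^2$ stays bounded below, even as $\Gamma/\Gamma_c\to0$. They persist by (3.2) and (3.3), applied with a smaller $h$ if necessary. This proves Result B.

**Result C.** *In both limits the waves of Result B with $dI/dV<0$ are unstable. In limit S, if $\Gamma\ge h\Gamma_c$ and $v\to c$, those with $dI/dV>0$ are orbitally asymptotically stable under all small perturbations of the ring.*

**The Floquet problem.** Measure time in units of $1/b$ and put $T=q/v$. Let $\mathcal M$ be the linearized evolution over time $T$, followed by the shift of one site that restores the wave. Then $\mathcal M^N$ is a monodromy matrix.

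Eigenvectors of $\mathcal M$ with eigenvalue $e^{\lambda T}$ correspond to perturbations $e^{\lambda t}\Psi(qn+vt)$, with $\Psi$ of period $2\pi M$. These satisfy

$$L(\lambda)\Psi:=A(\lambda)\Psi+U\Psi=0,\qquad A_j=\Omega_j^2+(\lambda+ivj)(\lambda+ivj+\gamma),\qquad U=-\varepsilon\cos\Phi. \tag{3.6}$$

Here $j\in M^{-1}\mathbb Z$, and the classes of $j$ modulo 1 decouple. Jordan vectors correspond to solutions of $L\Psi_1+L'\Psi=0$.

**Real exponents.** Consider the integer class with $\lambda>0$. The index of an invertible real operator $1+\text{compact}$ is $+1$ or $-1$ according to the parity of its number of negative eigenvalues. It is homotopy invariant and multiplicative under block elimination. Since $|A_j|\ge\lambda^2$, the index of $1+A^{-1}U$ is $+1$ for large $\lambda$.

At $\lambda=0$ the block on mean-zero functions is invertible with index $+1$. Indeed, its nonresonant part is close to the identity in S and to $\mathcal L$ in L. The operator $\mathcal L$ has no negative eigenvalue, because $-\kappa^2\partial^2-\cos\Phi^0$ has a positive null function and so is nonnegative. The remaining real $2\times2$ block is $D_m^{-1}(Z-\nabla_a\mathcal N)$, which has positive determinant.

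For small $\lambda>0$ the full index is therefore the sign of the scalar $e(\lambda)$ defined by $L(\lambda)\psi=e(\lambda)$, $\langle\psi\rangle=1$. At $\lambda=0$ we have $\psi=\Phi'$ and $e=0$. Differentiation gives

$$L(0)\,\partial_\lambda\psi+2v\Phi''+\gamma\Phi'=e'(0).$$

The $v$-derivative of the travelling-wave equation is the same equation, with $\partial_vu$ in place of $\partial_\lambda\psi$ and right side $\varepsilon\,\partial_vI$. Hence

$$e'(0)=\varepsilon\,\partial_vI. \tag{3.7}$$

If the slope is negative, the index changes at some $\lambda>0$, and the wave is unstable.

**Multipliers near 1 in S.** Now let the slope be positive. The limiting eigenvalues of $\mathcal M$ are $e^{i(\pm\Omega_j-cj)T}$. By (2.8) exactly four of them equal 1, two from $j=0$ and two from $j=\pm m$. In the other classes $A$ is uniformly invertible near $\lambda=0$ and $U$ is small, so all four belong to the integer class.

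Removing a factor $e^{-\gamma t/2}$ makes the linearized system Hamiltonian. The spectrum is thus invariant under $\nu\to e^{-\gamma T}/\nu$. The four eigenvalues are $1$, $e^{-\gamma T}$ and a pair with $\nu_1\nu_2=e^{-\gamma T}$. A nonreal pair lies inside the unit circle.

Suppose that the pair is real, with $\nu_1\ge\nu_2$. If $\nu_1>1$, it is simple and is the only real eigenvalue above 1. The index then changes exactly once on $\lambda>0$, contradicting (3.7). If $\nu_1=1$, there is a Jordan vector, because the kernel of $L(0)$ is spanned by $\Phi'$. This forces $e'(0)=0$, again a contradiction. Thus $|\nu_1|,|\nu_2|<1$.

**The other multipliers in S.** It remains to exclude parametric resonance. Write $\lambda=iz-\gamma/2$, so that $A_j=\Omega_j^2-\gamma^2/4-(z+vj)^2$. We show that $\mathrm{Im}\,z=o(\gamma)$.

Along a subsequence, $z$ tends to a real $z_0\notin(2\pi c/q)\mathbb Z$ and $\Psi$ can be taken in a fixed class. Let $\mathcal J$ be the finite set of $j$ in that class with $\Omega_j=|z_0+cj|$. The condition on $z_0$ implies $\Omega_j\neq0$ on $\mathcal J$.

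Split $\mathcal J$ into $\mathcal J_\pm$ by the sign of $z_0+cj$. For $j_\pm\in\mathcal J_\pm$ we have $\Omega_{j_+}+\Omega_{j_-}=c(j_+-j_-)$. Applying (2.8) with $\alpha=mq/2$ gives

$$j_+-j_-\ge2m. \tag{3.8}$$

Choose $e^\tau=\varepsilon^{-1/3}$. Then $|a|e^{\tau m}\le C$, so (2.10) is a contraction with the weights $\pm\tau$. It follows that $\sum|U_j|e^{\tau|j|}=O(\varepsilon^{2/3})$.

Off $\mathcal J$ we have $|A_j|\ge(1+j^2)/C$, and a Neumann series expresses those modes through the modes on $\mathcal J$. Normalizing $\sum_{\mathcal J}|\Psi_j|^2=1$, we get

$$\sum_{j\notin\mathcal J}(1+j^2)^2e^{2\tau\,\mathrm{dist}(j,\mathcal J)}|\Psi_j|^2=o(1). \tag{3.9}$$

Let $\chi_j=+1$ to the right of the midpoint of the gap between $\mathcal J_-$ and $\mathcal J_+$, and $\chi_j=-1$ otherwise. If only one of the two sets is nonempty, let $\chi_j$ be its sign for all $j$. Multiply (3.6) by $\chi_j\bar\Psi_j$, sum, and take imaginary parts:

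$$2\,\mathrm{Im}\,z\sum_j\chi_j(\mathrm{Re}\,z+vj)|\Psi_j|^2=\mathrm{Im}\sum_{\chi_j\ne\chi_l}\chi_jU_{j-l}\Psi_l\bar\Psi_j .$$

The terms with $\chi_j=\chi_l$ have dropped out because $U$ is real. By (3.9), the sum on the left is bounded below by a positive constant. By (3.8), every term on the right has

$$\mathrm{dist}(j,\mathcal J)+|j-l|+\mathrm{dist}(l,\mathcal J)\ge2m .$$

Young's inequality then gives $|\mathrm{Im}\,z|\le C\varepsilon^{2/3}\varepsilon^{2m/3}$. Since $\gamma\ge h\gamma_c\asymp\varepsilon^{2m/3}$, this is $o(\gamma)$.

All multipliers except a simple one at 1 therefore lie inside the unit circle. The standard stability theorem for periodic orbits gives Result C.

## IV. DISCUSSION AND CONCLUSIONS

Results B and C show that in limit S, for $h\Gamma_c\le\Gamma\le(1-h)\Gamma_c$, two stable waves with different voltages coexist over an interval of currents. This establishes the multiplicity, local stability and bistability that Katriel [9] asked about, in a regime where the coupling is strong and the damping weak together. It holds for every ring with $0<M<N$.

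In small rings the threshold scales as $\Lambda^{1-4m/3}$. The first two cases are

$$\Gamma_c^3=\frac{3\sqrt3}{16\Lambda\sin(q/2)}\quad(m=1),\qquad\Gamma_c^3=\frac{3\sqrt3}{256\Lambda^5\sin^8(q/2)\,|\sin q|}\quad(m=2).$$

The first agrees with what follows from the first-order line of [5]. In large rings the threshold is exponentially small:

$$\Gamma_c=\Lambda qm\left[\frac{6\sqrt3\,(1-c^2)^2\,Y(1)^2}{c\mu}\right]^{1/3}e^{-2\sigma m/3}.$$

Since $Y(1)>1$, using the undisturbed continuum kink as the source underestimates the line strength, however fine the lattice.

In these limits the Lorentzian form proposed by Willis [6] is confirmed, but three other parts of that account change.

The first is the position. Equation (2.6) involves the phonon wavenumber $mq$, as in [2–5], in place of a reciprocal lattice vector. Its gap is the mean of $\cos\phi$ over the moving kink train, which justifies a mean field of the type used in [4].

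The second is the number of lines. It is not limited by the number of phonon frequencies, and several kinks do not select a single line. On any ring, any prescribed number of folded steps is present at once if $\Lambda$ is large enough and $\Gamma$ small enough.

The third is the cause of hysteresis. The full width of the line in the frequency $mV$ is $\Gamma$, with no radiative contribution at leading order, and overlap with another line is not needed. A step folds when the falling side of its own Lorentzian is steeper than the background slope $\mu\Gamma$.

The results are asymptotic, and we have no error bounds at the moderate couplings of the experiments in [3]. They do not describe the top of a step when $\Gamma\ll\Gamma_c$. In limit L we have proved the threshold, the three waves and the instability of the middle one. Stability of the outer two remains open there, because (2.8) excludes exact parametric resonances but does not bound near resonances uniformly in $N$.
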